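\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[fact]{Property}

\newcommand{\node}{\operatorname{node}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Finitely Generated Free Heyting Algebras Agree Above a Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $m,n\geq 2$, the posets of join-irreducibles of the free Heyting algebras on $m$ and $n$ generators become isomorphic when one suitable ladder is deleted from each. We characterize what remains by means of a Fra\"iss\'e limit. Two ladders suffice for all $n$ at once, and both numbers are optimal.
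\end{abstract}

\section{Introduction}
The Lindenbaum algebras of classical propositional logic are easy to describe as partial orders. Those of intuitionistic logic are not, even in two variables.

Let $V_n=\{x_1,\ldots,x_n\}$, and let $H_n$ be the algebra of formulas over $V_n$ modulo intuitionistic equivalence, that is, the free Heyting algebra on $V_n$. The algebra $H_1$ is the Rieger--Nishimura lattice~\cite{nishimura}. By Urquhart~\cite{urq}, every element of $H_n$ is a finite join of join-irreducibles, so $H_n$ is determined by the poset $J_n$ of these elements.

Recursive constructions of $H_n$ are given in~\cite{bellissima}, \cite{ghilardi} and~\cite{bg}, and a representation by tree automata in~\cite{thesis}. Elageili and Truss~\cite{et} describe the well-founded initial segment of $H_n$. Darni\`ere and Junker~\cite{dj} show that the set of generators is definable, so that the only automorphisms come from permuting the variables.

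The work closest to ours is O'Connor's~\cite{oconnor}. For $n\geq2$ he divides $J_n$ into three layers. The first is Bellissima's Kripke model and the second is a countably infinite antichain, whose elements we call ladders. His main theorem identifies the third layer with a Fra\"iss\'e limit which does not depend on $n$. About the order between layers, it says that each element of a higher layer lies above an element of the preceding one.

We extend this description to all three layers, apart from the elements below a single ladder. The omitted set consists of one point of the second layer and, with finitely many exceptions, at most two nodes from each level of Bellissima's model. We also show that omitting a finite set never makes two different ranks agree. One concrete consequence of the method is that the formulas implied by $x_1$ form the same lattice in $H_n$ for every $n\geq3$.

Two of our tools come from O'Connor. Sections~\ref{sji}--\ref{supper} adapt his arguments with subformula types from~\cite{oconnor}. Section~\ref{srelabel} develops his idea of coding valuations by nodes, which he used in~\cite{embed} to realize $H_m$ as an interval of $H_n$. The new step is to extend a given coding without disturbing it, so that codings in the two directions can be interleaved.

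\section{The Main Theorem}
All ranks $m,n,r$ of free algebras are at least $2$ unless stated otherwise.

\begin{definition}[Layers, Ladders]
As in~\cite{oconnor}, $J_{1,n}$ consists of the elements of $J_n$ with finitely many elements below them, $J_{2,n}$ consists of the minimal elements of $J_n\setminus J_{1,n}$, and $J_{3,n}$ is the rest of $J_n$. A \emph{ladder} is an element of $J_{2,n}$.
\end{definition}

For $e\in H_n$, the join-irreducibles of the interval $[e,\top]$ form a copy of $\{p\in J_n\mid p\not\leq e\}$. Passing to $[e,\top]$ thus amounts to deleting from $J_n$ everything below $e$.

\begin{definition}[Closed Sets, $Q^*$]
A finite subset $T$ of a poset $S$ is \emph{closed} if for each $p\in S$ there is a least element $r_T(p)$ of $T$ above $p$. A \emph{marked poset} is a poset with a greatest element, in which some minimal elements other than the greatest are marked. We write $Q^*$ for a countable marked poset with the following properties.
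\begin{enumerate}
\item[(Q1)] Every finite subset is contained in a closed subset.
\item[(Q2)] If $T$ is a closed marked subposet both of $Q^*$ and of a finite marked poset $T'$, then the identity on $T$ extends to an isomorphism of marked posets from $T'$ onto a closed subset of $Q^*$.
\end{enumerate}
\end{definition}

Back-and-forth, starting from the greatest element, shows that $Q^*$ is unique. Limits of this kind also occur in domain theory~\cite{dg}.

Let $Q$ be O'Connor's universal homogeneous countable locally finite bounded quasisemilattice. It is the Fra\"iss\'e limit of the finite posets with least element, under embeddings preserving that element and the sets of maximal lower bounds of pairs. Let $Q'$ be obtained by adding a top to $Q$ and removing its bottom. A finite subset of $Q'$ is closed exactly when it contains the top and the maximal lower bounds of its pairs. Hence (Q1) and (Q2) without marks characterize $Q'$. O'Connor's theorem is that $J_{3,n}\cong Q'$.

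To take in the first layer we need a limit of a different class.

\begin{definition}[Small Elements, $A_k$]
An element $d$ of a Heyting algebra is \emph{small} if the Heyting algebra $[\bot,d]$ is finitely presented. For an integer $k\geq1$, we write $A_k$ for a Heyting algebra with the following properties.
\begin{enumerate}
\item[(A1)] It is countable and has exactly $k$ atoms.
\item[(A2)] Its small elements form an ideal, which has join $\top$ and generates the algebra.
\item[(A3)] If $B$ is a finitely presented Heyting algebra with exactly $k$ atoms, then every isomorphism from a principal ideal of $B$ onto a principal ideal of $A_k$ extends to an isomorphism from $B$ onto a principal ideal of $A_k$.
\end{enumerate}
\end{definition}

Lemma~\ref{unique} shows that $A_k$ is unique and homogeneous. The existence of $Q^*$ and $A_k$ will come out of the proofs for the cases in which they are used.

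\begin{theorem}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item $J_{2,n}\cup J_{3,n}$, with the ladders marked, is isomorphic to $Q^*$.
\item If a ladder $a$ has exactly $k<\infty$ upper covers in $H_n$, then $[a,\top]\cong A_k$. There is such a ladder for every $k\geq2^n+3$.
\item There are ladders $a,a'\in H_n$ with $[a\vee a',\top]\cong A_*$, where $A_*$ is a Heyting algebra independent of $n$.
\item The posets $\{q\in J_n\mid q\geq p\}$, for $p\in J_n$, have exactly three isomorphism types, and these are independent of $n$. There is one for all $p\in J_{1,n}$, one for all $p\neq\top$ in $J_{2,n}\cup J_{3,n}$, and one for $p=\top$.
\item Parts 2 and 3 are optimal in the following sense. If $m\neq n$, no cofinite subset of $J_n$ is isomorphic to a cofinite subset of $J_m$. For any lattice $A$, there are only finitely many $m$ such that $A\cong[e,\top]$ for some $e\in H_m$ lying above at most one ladder.
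\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is Proposition~\ref{upper}, which also recovers $J_{3,n}\cong Q'$.

Part 2 is Proposition~\ref{limit} together with Lemma~\ref{allk}.

Part 3 is Proposition~\ref{two}, and part 4 is Corollary~\ref{cones}.

Part 5 is Propositions~\ref{cofinite} and~\ref{one}.
\end{proof}

Propositions~\ref{filters} and~\ref{one} also classify the lattices $[a,\top]$ for all ladders $a$, including those with infinitely many covers.

\section{Notation and Bellissima's Model}
Let $P_n$ be Bellissima's Kripke model with its order reversed, so that forcing persists \emph{downward}. Its elements are called nodes. Write $w(\alpha)$ for the set of variables forced at $\alpha$, and $w(S)$ for the set of variables forced throughout $S$, with $w(\emptyset)=V_n$. The symbols $\dn$ and $\up$ denote downward and upward closure in $P_n$. A downset is \emph{principal} if it has the form $\dn\alpha$.

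We use the following results of~\cite{bellissima}; see also~\cite[Section 3]{dj}.

\begin{property}\label{pnode}
Each $\dn\alpha$ is finite. For every finite downset $C$, possibly empty, and every $U\subseteq w(C)$, there is exactly one node $\alpha=\node(C,U)$ such that $w(\alpha)=U$ and $\dn\alpha=C\cup\{\alpha\}$.
\end{property}

Thus $\node(\dn\beta,w(\beta))=\beta$, and in all other cases $\node(C,U)\notin C$.

\begin{property}
Sending a formula to the set of nodes forcing it embeds $H_n$ in the Heyting algebra of downsets of $P_n$. We identify $H_n$ with its image.
\end{property}

\begin{property}
For each node $\alpha$, both $\dn\alpha$ and $\phi'_\alpha=P_n\setminus\up\alpha$ belong to $H_n$.
\end{property}

It follows that the upper covers of $e\in H_n$ are the sets $e\cup\{\alpha\}$ with $\alpha$ minimal in $P_n\setminus e$. If $e$ is finite, there are finitely many of them.

The \emph{level} of $\alpha$ is the size of a longest chain in $\dn\alpha$. Each level is a finite antichain, and the first has $2^n$ nodes.

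\begin{fact}\label{pairs}
Given $t$ nodes of one level which force all variables in $W$, the nodes $\node(\dn\alpha\cup\dn\beta,W)$ formed from pairs of them are $\binom t2$ distinct nodes of the next level. In particular, every level has at least four nodes.
\end{fact}

A set of nodes is \emph{constructible} if it is a Boolean combination of elements of $H_n$. Finite sets are constructible. Every constructible set is a finite union of sets $D\setminus E$ with $D,E\in H_n$, and the complement of $\up(D\setminus E)$ is $D\to E$. This gives the following.

\begin{fact}\label{constr}
If $Z$ is constructible, so is $\up Z$. The constructible downsets are exactly the elements of $H_n$.
\end{fact}

\section{Join-Irreducibles and Intervals}\label{sji}
The first two lemmas are essentially in~\cite{oconnor}. Let $\Sigma$ be a finite set of formulas containing $V_n$ and closed under subformulas. The \emph{type} $\tau(\alpha)$ is the set of formulas in $\Sigma$ forced at $\alpha$.

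\begin{lemma}\label{types}
The type of $\node(C,U)$ depends only on $U$ and on the set of formulas of $\Sigma$ forced throughout $C$.
\end{lemma}
\begin{proof}
Use induction on formulas. The node forces $\psi\to\chi$ iff all of $C$ does and the node itself either forces $\chi$ or fails $\psi$. The other cases are immediate.
\end{proof}

\begin{definition}[Generic Nodes]
A node $\gamma$ of a downset $u$ is \emph{generic} for $u$ if $w(\gamma)=w(u)$ and $\node(C,w(u))\in u$ for every finite downset $C$ with $\gamma\in C\subseteq u$.
\end{definition}

Every node of $u$ above a generic node is generic.

\begin{lemma}\label{generic}
A nonempty $u\in H_n$ is join-irreducible iff it is upward directed, iff it has a generic node. Every element of $H_n$ is a finite join of join-irreducibles, and $J_n$ satisfies {\rm(Q1)}.
\end{lemma}
\begin{proof}
A downset with a generic node is directed, and a directed downset is join-irreducible.

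Fix $\Sigma$ and put $u_\gamma=\bigwedge\tau(\gamma)$. These elements form a finite set $T$. If $\gamma\in C\subseteq u_\gamma$, then by Lemma~\ref{types} the node $\node(C,w(\gamma))$ has the same type as $\node(\dn\gamma,w(\gamma))=\gamma$. So $\gamma$ is generic for $u_\gamma$, and $T\subseteq J_n$. Each $\phi\in\Sigma$ is the join of the $u_\gamma$ with $\gamma\in\phi$, and equals one of them if it is join-irreducible.

Since $\Sigma$ may contain any finitely many given formulas, it remains to see that $T$ is closed. Any $p\in J_n$ is now known to be directed, so it has a node $\gamma$ whose type is least under inclusion. Then $p\subseteq u_\gamma$. If $p\subseteq u_\delta$, then $\tau(\delta)\subseteq\tau(\gamma)$, so $u_\gamma\subseteq u_\delta$.
\end{proof}

Consequently $J_{1,n}$ consists of the principal downsets and is a copy of $P_n$. The other join-irreducibles are infinite and have no maximal node. We often use that a join-irreducible contained in a finite union of downsets is contained in one of them.

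\begin{lemma}\label{intervals}
Let $d\leq e$ in $H_n$.
\begin{enumerate}
\item The map $E\mapsto E\setminus d$ identifies $[d,e]$ with the lattice of constructible downsets of the poset $e\setminus d$. This is a Heyting subalgebra of the algebra of all downsets of that poset.
\item The join-irreducibles of $[d,e]$ are the $d\vee p$ with $p\in J_n$, $p\leq e$ and $p\not\leq d$, ordered as in $J_n$. Such an element has finitely many others below it iff $p\in J_{1,n}$.
\item The Heyting algebra $[d,\top]$ is generated by the sets $E\setminus d$ with $E\in H_n$ and $d\not\subseteq E$, together with the sets $x_i\setminus d$ with $x_i\in w(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Fact~\ref{constr}. Part 2 follows from Lemma~\ref{generic} and the remarks after it, which show that an infinite $p\not\leq d$ has infinitely many nodes outside $d$.

For part 3, we show by induction on a formula $\phi$ that $\phi\setminus d$ is in the generated subalgebra. Only $\phi=\psi\to\chi$ needs comment. If $d\not\subseteq\phi$, then $\phi\setminus d$ is a generator. Otherwise $d$ contains no node of $\psi\setminus\chi$, so $\phi\setminus d$ is the implication from $\psi\setminus d$ to $\chi\setminus d$ computed in $P_n\setminus d$.
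\end{proof}

An \emph{isomorphism} between constructible sets will mean an order-isomorphism which preserves constructible subsets in both directions. By parts 1 and 2, lattice isomorphisms $[d,e]\to[d',e']$ correspond exactly to isomorphisms $e\setminus d\to e'\setminus d'$.

\section{$J_{2,n}$}
For a downset $u$, let $M(u)$ be the set of minimal nodes of $P_n\setminus u$ that force all of $w(u)$. If $w(u)=\emptyset$, then $|M(u)|$ counts the upper covers of $u$. If $u$ is infinite and $w(u)\neq\emptyset$, the nodes $\node(\dn\beta,\emptyset)$, $\beta\in u$, give infinitely many upper covers.

The following construction is a variant of O'Connor's construction from well-positioned triplets.

\begin{lemma}\label{recipe}
Let $B_0\subsetneq B_1=B_0\cup\{\eta_1\}$ be finite non-principal downsets, and let $W\subseteq w(B_1)$. For $i\geq2$ put
\[\eta_i=\node(B_{i-2},W),\qquad B_i=B_{i-1}\cup\{\eta_i\}.\]
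Then $\ell=\bigcup_iB_i$ is a ladder with $w(\ell)=W$. Each node of $\ell$ is below all but finitely many nodes of $\ell$, and all but finitely many levels contain at most two nodes of $\ell$. Moreover,
\[|M(\ell)|=\pi-2|B_1|-2,\]
where $\pi$ is the number of pairs $(C,U)$ with $C\subseteq B_1$ a downset and $W\subseteq U\subseteq w(C)$.
\end{lemma}
\begin{proof}
Suppose inductively that $B_{i-2}\subsetneq B_{i-1}$ are non-principal downsets. The nodes strictly below $\eta_i$ are exactly those of $B_{i-2}$, while the nodes strictly below $\eta_{i-1}$ form a proper subset of $B_{i-2}$. So $\eta_{i-1}$ and $\eta_i$ are distinct maximal nodes of $B_i$, and the induction continues. In particular $\eta_h<\eta_i$ iff $h\leq i-2$. The assertions about nodes and levels follow, and $w(\ell)=W$.

Let $\alpha\in M(\ell)$ and $C=\dn\alpha\setminus\{\alpha\}$. If $C\not\subseteq B_1$, take the largest $i$ with $\eta_i\in C$. Then $w(\alpha)=W$, and $C$ is $\dn\eta_i$ or $B_i$. This makes $\alpha$ equal to $\eta_i$ or $\eta_{i+2}$, which is impossible. So $\alpha$ is $\node(C,U)$ for one of the $\pi$ pairs. Each node of $B_1$ arises from two of these pairs, and $\eta_2$ and $\eta_3$ from one each. The remaining pairs correspond bijectively to $M(\ell)$.

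Finally, $\ell=\bigwedge W\wedge\bigwedge_{\alpha\in M(\ell)}\phi'_\alpha$ belongs to $H_n$. It is infinite and directed, and its proper downsets are finite. So it is a ladder.
\end{proof}

\begin{lemma}\label{exists}
Let $u\in J_n$ be infinite, and let $D$ be a downset with $u\not\subseteq D$. There is a ladder $\ell\subseteq u$ of the form in Lemma~\ref{recipe} that contains a node outside $D$ which is generic for $u$.
\end{lemma}
\begin{proof}
By directedness there is a generic $\gamma\in u\setminus D$. Choose $\eta_1>\gamma$ in $u$, let $C=\dn\eta_1\setminus\{\eta_1\}$, and let $\rho$ be minimal in $u\setminus\dn\eta_1$.

If $\rho$ were above all of $C$, then $w(\rho)=w(u)=w(\eta_1)$, and $\dn\rho\setminus\{\rho\}$ would be $C$ or $\dn\eta_1$. Property~\ref{pnode} would give $\rho=\eta_1$. Hence $B_0=C\cup\{\rho\}$ and $B_1=B_0\cup\{\eta_1\}$ are non-principal downsets. Apply Lemma~\ref{recipe} with $W=w(u)$. Since $\gamma\in B_0$, every $\eta_i$ is in $u$.
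\end{proof}

By minimality, every ladder has the form in Lemma~\ref{recipe}. In particular $M(\ell)$ is finite for every ladder $\ell$, and $\ell\cap D$ is finite for every downset $D$ not containing $\ell$. Repeated use of Lemma~\ref{exists} shows that each element of $J_{3,n}$ contains infinitely many ladders. By Fact~\ref{pairs}, $\top\in J_{3,n}$.

\begin{lemma}\label{allk}
For each $k\geq2^n+3$ there is a ladder in $H_n$ with exactly $k$ upper covers.
\end{lemma}
\begin{proof}
Let $\beta_1,\beta_2,\beta_3$ be the minimal nodes with $w(\beta_1)=\{x_1\}$, $w(\beta_2)=\emptyset$, and $w(\beta_3)$ equal to either $\{x_2\}$ or $\{x_1,x_2\}$. For $i\geq4$ let $\beta_i=\node(\{\beta_1,\ldots,\beta_{i-3}\},\emptyset)$. These nodes are distinct, and $\beta_h<\beta_i$ iff $h\leq i-3$.

For $t\geq3$, apply Lemma~\ref{recipe} with $B_1=\{\beta_1,\ldots,\beta_t\}$, $\eta_1=\beta_t$ and $W=\emptyset$. Counting by the largest index, $B_1$ has $1+1+2+4(t-2)=4t-4$ downsets. A pair $(C,U)$ with $U\neq\emptyset$ has $C\subseteq\{\beta_1,\beta_3\}$, and there are $2^n+1$ or $2^n+4$ such pairs, according to the choice of $\beta_3$. Thus $|M(\ell)|$ is $2^n+2t-5$ or $2^n+2t-2$. These values include every $k\geq2^n+3$.
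\end{proof}

\begin{lemma}\label{bound}
Every ladder $a\in H_n$ satisfies $2^{n-|w(a)|}\leq|M(a)|+2$.
\end{lemma}
\begin{proof}
Let $t_h$ and $k_h$ count the nodes of level $h$ in $a$ and in $M(a)$. Then $t_1+k_1=2^{n-|w(a)|}$. By Fact~\ref{pairs}, $t_{h+1}+k_{h+1}\geq\binom{t_h}2\geq t_h$ whenever $t_h\geq3$. For the first $h$ with $t_h\leq2$, we get $t_1+k_1\leq t_h+k_1+\cdots+k_h\leq2+|M(a)|$.
\end{proof}

\section{$J_{2,n}\cup J_{3,n}$}\label{supper}

\begin{proposition}\label{upper}
With the ladders marked, $J_{2,n}\cup J_{3,n}\cong Q^*$. Also $J_{3,n}\cong Q'$. If $p_0\neq\top$ is in $J_{2,n}\cup J_{3,n}$, then $\{q\in J_n\mid q\geq p_0\}$ is isomorphic to $Q$ with a top added.
\end{proposition}
\begin{proof}
Let $S$ be any of the three posets. In the second and third cases we use no marks. In the third we consider only closed sets and extensions having $p_0$ as least element; with this convention, (Q1) and (Q2) characterize $Q$ with a top added.

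As $S$ is upward closed in $J_n$, Lemma~\ref{generic} gives (Q1). In (Q2), if $q$ is minimal in $T'\setminus T$, then $T\cup\{q\}$ is closed in $T'$. So we may assume $T'=T\cup\{q\}$. Put
\[u=r_T(q),\qquad L=\{t\in T\mid t<q\},\qquad D=\bigvee\{t\in T\mid t\not\geq u\}.\]
Since $u$ is not minimal in $T'$, in each of the three cases $u\in J_{3,n}$. Also $u\not\subseteq D$ and $\bigvee L\subseteq u\cap D$. We will find $p\in S$, a ladder iff $q$ is marked, such that
\begin{equation}\label{goal}
\bigvee L\subseteq p\subsetneq u,\qquad p\not\subseteq D,\qquad (p\cap D)\setminus\bigvee L\text{ is finite.}
\end{equation}

Choose a ladder $\ell\subseteq u$ with $\ell\not\subseteq D$. If $q$ is marked, then $L=\emptyset$ and $p=\ell$ works. Otherwise choose a ladder $\ell'\subseteq u$ with $\ell'\not\subseteq D\cup\ell$, and a node $\gamma\notin D\cup\ell\cup\ell'$ generic for $u$. Put
\[E=\bigvee L\vee\ell\vee\dn\gamma,\qquad p=u\wedge(\phi'_\gamma\to E).\]
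Then $E\subseteq p$. If $\gamma\in C\subseteq p$ with $C$ a finite downset, then $\node(C,w(u))$ lies in $u$ and fails $\phi'_\gamma$, so it lies in $p$. Thus $\gamma$ is generic for $p$. Since $\ell\subsetneq p$, we have $p\in J_{3,n}$. In the third case $p_0\in L$, so $p\in S$ in all cases.

Both $D$ and $\ell'$ are contained in $\phi'_\gamma$, so $p\cap(D\cup\ell')\subseteq E$. Hence $(p\cap D)\setminus\bigvee L$ lies in the finite set $(\ell\cap D)\cup\dn\gamma$. Likewise $p\cap\ell'$ is finite, so $p\neq u$. This proves~\eqref{goal}.

Let $t\in T$. By~\eqref{goal}, $t\geq p$ iff $t\geq u$, and $p\notin T$. An infinite join-irreducible contained in $p\cap D$ lies below a member of $L$. Hence $t\leq p$ iff $t\in L$, and $q\mapsto p$ extends the identity on $T$ to an embedding.

To see that $T\cup\{p\}$ is closed, let $v\in S$. If $v\not\leq p$, the least element above $v$ is still $r_T(v)$. If $v\leq p$ and $r_T(v)=u$, it is $p$. If $v\leq p$ and $r_T(v)<u$, then $v\subseteq p\cap D$, so $v$ lies below a member of $L$. Then $r_T(v)<p$ and the least element is again $r_T(v)$.
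\end{proof}

\section{Relabelling $J_{1,n}$}\label{srelabel}
After a finite downset $F$ is removed from $P_n$, the part of $F$ below a node behaves like additional valuation data. We now show how to trade such data for other data of the same kind.

\begin{definition}[Pieces, Labels]
Let $F$ be a finite downset of $P_n$. A \emph{piece over $F$} is a set $D\setminus F$ with $F\subseteq D\in H_n$, that is, a constructible downset of $P_n\setminus F$.

A \emph{label over $F$} is a pair $(C,U)$ with $C\subseteq F$ a downset and $U\subseteq w(C)$. Put $(C,U)\leq(C',U')$ if $C\subseteq C'$ and $U\supseteq U'$. The label of a node $\alpha\notin F$ is $\lambda_F(\alpha)=(\dn\alpha\cap F,w(\alpha))$.
\end{definition}

There are finitely many labels over $F$. The map $\lambda_F$ is monotone and has constructible fibres.

\begin{definition}[Labellings]
Let $X$ be a piece over $F$ and let $G$ be a finite downset of $P_m$. A \emph{labelling of $X$ over $G$} is a monotone map $\mu$ from $X$ to the labels over $G$, with constructible fibres, such that $\node(\mu(\alpha))\notin G$ for every minimal $\alpha\in X$.
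\end{definition}

\begin{lemma}\label{induced}
For each labelling $\mu$ there is a unique map $f\colon X\to P_m\setminus G$ such that, for all $\alpha\in X$,
\begin{equation}\label{morphism}
\lambda_G(f(\alpha))=\mu(\alpha),\qquad \dn f(\alpha)\setminus G=f(\dn\alpha\setminus F).
\end{equation}
Preimages of constructible sets under $f$ are constructible.
\end{lemma}
\begin{proof}
Suppose $f$ is defined strictly below $\alpha$. Let $\mu(\alpha)=(C,U)$ and $K=\{f(\beta)\mid\beta\in X,\ \beta<\alpha\}$. By monotonicity of $\mu$, the set $C\cup K$ is a downset whose nodes force $U$. Condition~\eqref{morphism} requires $f(\alpha)=\node(C\cup K,U)$. This node is outside $G$: by hypothesis if $K=\emptyset$, and because it lies above $K$ otherwise. So it satisfies~\eqref{morphism}.

We show that $f^{-1}(\phi)$ is constructible by induction on the formula $\phi$. For a variable it is a union of fibres of $\mu$, and the lattice operations are immediate. The node $f(\alpha)$ forces $\psi\to\chi$ iff the first coordinate of $\mu(\alpha)$ is contained in $\psi\to\chi$ and $\alpha\notin\up(f^{-1}(\psi)\setminus f^{-1}(\chi))$. This is a constructible condition by Fact~\ref{constr}.
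\end{proof}

\begin{lemma}\label{decode}
In Lemma~\ref{induced}, suppose there is a map $\nu$ from $P_m\setminus G$ to the labels over $F$, with constructible fibres, such that $\nu\circ f=\lambda_F$ on $X$. Then $f$ is an isomorphism from $X$ onto a piece over $G$.
\end{lemma}
\begin{proof}
Call $\beta\in P_m\setminus G$ \emph{bad} in either of two cases: some $\beta'\leq\beta$ outside $G$ has $\nu(\beta')\not\leq\nu(\beta)$; or $\beta$ is minimal in $P_m\setminus G$ and $\node(\nu(\beta))\in F$. The first case defines a constructible set by Fact~\ref{constr}, and the second a finite set. So the nodes outside $G$ that lie above no bad node form a piece $Y$. On $Y$ the map $\nu$ is a labelling over $F$. Let $h\colon Y\to P_n\setminus F$ be the induced map.

The set $f(X)$ is a downset of $P_m\setminus G$. By~\eqref{morphism} and $\nu f=\lambda_F$, it has no bad node of the first kind. Each of its minimal nodes is $f(\alpha)$ for a minimal $\alpha\in X$, and then $\node(\nu(f(\alpha)))=\alpha\notin F$. Hence $f(X)\subseteq Y$. Both $hf$ and the identity satisfy~\eqref{morphism} for the labelling $\lambda_F$ of $X$, so $hf$ is the identity.

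Let $Y'$ be the largest downset of $Y$ all of whose nodes $\beta$ satisfy $h(\beta)\in X$ and $\mu(h(\beta))=\lambda_G(\beta)$. This is a piece, and it contains $f(X)$. On $Y'$ the map $fh$ satisfies~\eqref{morphism} for the labelling $\lambda_G$, so it too is the identity. Thus $f\colon X\to Y'$ is a bijection with inverse $h$. Both maps are monotone and pull constructible sets back to constructible sets.
\end{proof}

Since $[\bot,E]$ is the quotient of $H_r$ by the relation $E=\top$, the finitely presented Heyting algebras are, up to isomorphism, the principal ideals of the algebras $H_r$.

\begin{corollary}\label{fp}
If $F\leq D$ in $H_n$ and $F$ is finite, then $[F,D]$ is finitely presented.
\end{corollary}
\begin{proof}
For large $r$, the labels over $\emptyset$ in $P_r$ contain a long chain, so there is a monotone injection $\kappa$ into them from the labels over $F$. Label $D\setminus F$ by $\kappa\lambda_F$. Apply Lemma~\ref{decode} with $\nu=\kappa'\lambda_\emptyset$, where $\kappa'$ is any left inverse of $\kappa$.
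\end{proof}

The next lemma extends a given isomorphism. The labels of the new nodes are recorded on an unused part of a ladder.

\begin{lemma}\label{extend}
Let $X\subseteq X^+$ be pieces over $F$ in $P_n$, and let $f$ be an isomorphism from $X$ onto a piece $D'\setminus F'$ over $F'$ in $P_m$. Let $\ell\in H_m$ be a ladder with $\ell\cap D'\subseteq F'$, and let $\zeta\in\ell\setminus D'$. Let $W\subseteq V_n\cap w(F'\cup\ell)$ be a set of variables whose truth values $f$ preserves. Assume one of the following:
\begin{enumerate}
\item[(i)] $F'\not\subseteq\ell$;
\item[(ii)] every minimal node of $X^+$ that forces all of $W$ belongs to $X$.
\end{enumerate}
Then $f$ extends to an isomorphism $g$ from $X^+$ onto a piece over a finite downset $G$, with $F'\subseteq G\subseteq F'\cup\ell$. For $\alpha\in X^+\setminus X$, the node $g(\alpha)$ is strictly above all of $F'\cup\{\zeta\}$, and $w(g(\alpha))=w(\alpha)\cap W$.
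\end{lemma}
\begin{proof}
List the labels over $F$ as $(C_1,U_1),\ldots,(C_t,U_t)$, in a linear order extending their partial order. Choose $\zeta=\zeta_1<\cdots<\zeta_t$ in $\ell$ and put
\[G=F'\cup\dn\zeta_t,\qquad\kappa(C_i,U_i)=(F'\cup\dn\zeta_i,\ U_i\cap W).\]
Then $\kappa$ is a monotone injection into the labels over $G$. Since $G\cap D'=F'$, the set $D'\setminus F'$ is also a piece over $G$. Define $\mu=\lambda_Gf$ on $X$ and $\mu=\kappa\lambda_F$ on $X^+\setminus X$.

We check that $\mu$ is a labelling. Its fibres are constructible, and it is monotone on each of the two parts. Suppose $\alpha<\beta$ with $\alpha\in X$ and $\beta\in X^+\setminus X$. The first coordinate of $\mu(\alpha)$ lies in $F'$, and the second contains $w(\alpha)\cap W\supseteq w(\beta)\cap W$. So $\mu(\alpha)\leq\mu(\beta)$.

Now let $\alpha$ be minimal in $X^+$. If $\alpha\in X$, then $\node(\mu(\alpha))=f(\alpha)\notin G$. Otherwise $\node(\mu(\alpha))$ is above $\zeta$, so it is not in $F'$. Nor is it in $\ell$: under (i) because it is above all of $F'$, and under (ii) because it fails a variable of $W$. So it is not in $G$.

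Let $g$ be the map induced by $\mu$. It extends $f$ by uniqueness, and~\eqref{morphism} gives the last sentence of the lemma. In particular $g$ sends $X^+\setminus X$ outside $D'$. Let $\kappa'$ be a left inverse of $\kappa$, and put $\nu=\lambda_Ff^{-1}$ on $D'\setminus F'$ and $\nu=\kappa'\lambda_G$ on the rest of $P_m\setminus G$. Then $\nu g=\lambda_F$, so Lemma~\ref{decode} applies.
\end{proof}

\section{$[a,\top]$}

\begin{proposition}\label{filters}
Let $a\in J_{i,n}$ and $b\in J_{i,m}$, where $i\in\{2,3\}$. If $|w(a)|=|w(b)|$ and $|M(a)|=|M(b)|<\infty$, then $[a,\top]\cong[b,\top]$.
\end{proposition}
\begin{proof}
After permuting variables, assume $w(a)=w(b)=W$. A \emph{match} is an isomorphism $f\colon D\setminus F\to D'\setminus F'$, from a piece over $F$ in $P_n$ to a piece over $F'$ in $P_m$, such that
\begin{itemize}
\item $F\subseteq a$, $a\not\subseteq D$ and $M(a)\subseteq D$;
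\item $F'\subseteq b$, $b\not\subseteq D'$ and $M(b)\subseteq D'$;
\item $f$ preserves the truth values of the variables in $W$, and $\alpha\in a$ iff $f(\alpha)\in b$.
\end{itemize}
Any bijection $M(a)\to M(b)$ is a match, with $D=\dn M(a)$, $F=D\cap a$, and likewise for $b$.

A match can \emph{absorb} a finite downset $C\subseteq b$. Replace $F'$, $D'$ and $F$ by $F'\cup C$, $D'\cup C$ and $F\cup f^{-1}(C)$, and restrict $f$. The result is a match, since $b$ is infinite and join-irreducible. It agrees with $f$ outside $a$. Finite downsets of $a$ can be absorbed symmetrically.

\medskip\noindent\emph{Claim.} Given a match $f$ and $E\in H_n$ with $a\not\subseteq E$, there is a match that agrees with $f$ on $D\setminus a$ and whose domain contains $E\setminus a$.
\medskip

Replacing $E$ by $E\cup D$, we may assume $D\subseteq E$. We arrange the hypotheses of Lemma~\ref{extend}, with $X^+=E\setminus F$.

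If $i=2$, absorb the finite set $E\cap a$. Now $F=E\cap a$, and therefore $F'=D'\cap b$. Take $\ell=b$ and any $\zeta\in\ell\setminus D'$. The minimal nodes of $E\setminus F$ are minimal in $P_n\setminus a$, so (ii) follows from $M(a)\subseteq D$.

If $i=3$, use Lemma~\ref{exists} to choose a ladder $\ell\subseteq b$ containing a node $\gamma\notin D'$ generic for $b$. Absorb $\dn\beta$ for some $\beta\in b\setminus\ell$. Then absorb $\ell\cap D'$, which is still finite. Now (i) holds. Take $\zeta\in\ell\setminus D'$ above $\gamma$, so that $\zeta$ is generic for $b$.

In both cases Lemma~\ref{extend} gives an extension $g\colon E\setminus F\to E'\setminus G$, with $G\subseteq b$ and $D'\subseteq E'$, which preserves the variables in $W$. To see that $g$ is a match, let $\alpha\in E\setminus D$.

If $\alpha\notin a$, choose $\alpha_0\leq\alpha$ minimal in $P_n\setminus a$. Either $\alpha_0\in M(a)\subseteq D$, or $\alpha_0$ fails a variable in $W$. Either way $g(\alpha_0)\notin b$, so $g(\alpha)\notin b$.

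If $\alpha\in a$, then $i=3$. By induction on the level of $\alpha$, all nodes strictly below $g(\alpha)$ are in $b$. They include the generic node $\zeta$, and $w(g(\alpha))=W$. So $g(\alpha)\in b$.

Finally, $g(\alpha)\notin\ell$. For $i=2$ this has just been shown, and for $i=3$ it holds because $g(\alpha)$ is above all of $F'$. Hence $\ell\cap E'\subseteq G$ is finite, and $b\not\subseteq E'$. This proves the claim.

\medskip
Apply the claim alternately on the two sides, running through all $E\in H_n$ with $a\not\subseteq E$ and all $E'\in H_m$ with $b\not\subseteq E'$. These include all finite downsets. So the parts of the matches outside $a$ have as their union an order-isomorphism
\[\Phi\colon P_n\setminus a\to P_m\setminus b.\]
It induces an isomorphism between the Heyting algebras of all downsets of these posets. If $a\not\subseteq E$, then $E\setminus a$ is a constructible subset of the domain of one of the matches, so $\Phi(E\setminus a)$ is constructible. Also $\Phi(x_j\setminus a)=x_j\setminus b$ for $x_j\in W$. By Lemma~\ref{intervals}, $\Phi$ maps $[a,\top]$ into $[b,\top]$. By symmetry it maps onto $[b,\top]$.
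\end{proof}

For example, if $n\geq3$ then $x_1$ is a copy of $P_{n-1}$ and lies in $J_{3,n}$. It has $w(x_1)=\{x_1\}$ and $M(x_1)=\emptyset$. So the lattice $[x_1,\top]$ is the same for all $n\geq3$. We do not classify $[a,\top]$ for those $a\in J_{3,n}$ with $M(a)$ infinite.

\begin{corollary}\label{cones}
Part 4 of Theorem~\ref{main} holds.
\end{corollary}
\begin{proof}
Let $\gamma\in P_n$ and $a=\phi'_\gamma$. Start from three other nodes of the level of $\gamma$. By Fact~\ref{pairs}, each higher level has at least three nodes of $a$ that force no variable. Each of these is generic for $a$, because $\gamma$ is the only minimal node outside $a$ and has lower level. Hence $a\in J_{3,n}$, $w(a)=\emptyset$ and $M(a)=\{\gamma\}$.

By Proposition~\ref{filters}, the lattice $[a,\top]$ depends on neither $\gamma$ nor $n$. Its poset of join-irreducibles is $\{q\in J_n\mid q\geq\dn\gamma\}$. Proposition~\ref{upper} handles the other $p\neq\top$. The two types differ, because $\dn\gamma$ has an upper cover in $J_n$, while the least element of $Q$ has none by (Q2).
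\end{proof}

We turn to the intrinsic description of $[a,\top]$.

\begin{lemma}\label{unique}
Let $A$ and $A'$ satisfy {\rm(A1)--(A3)} for the same $k$. Every isomorphism $[\bot,d]\to[\bot,d']$, with $d\in A$ and $d'\in A'$ small, extends to an isomorphism $A\to A'$. In particular $A\cong A'$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be the ideals of small elements. Atoms are small, so the small elements above all $k$ atoms are cofinal in each ideal. Using (A3) back and forth, extend the given map to a lattice isomorphism $I\to I'$.

Send $y\in A$ to $I_y=\{c\in I\mid c\leq y\}$. This is a bounded lattice homomorphism into the Heyting algebra of ideals of $I$. It preserves implication: an element $c\in I$ lies in $I_y\to I_z$ iff $c\wedge c'\leq z$ for all $c'\in I_y$, which holds iff $c\wedge y\leq z$. It is injective because $I_y=I$ only for $y=\top$. By (A2), its image is the subalgebra generated by the principal ideals. The same holds for $A'$, so the isomorphism $I\to I'$ extends as required.
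\end{proof}

\begin{proposition}\label{limit}
If a ladder $a\in H_n$ has exactly $k<\infty$ upper covers, then $[a,\top]$ satisfies {\rm(A1)--(A3)}.
\end{proposition}
\begin{proof}
Condition (A1) is clear, and $w(a)=\emptyset$. The set
\[I=\{a\vee D\mid D\in H_n,\ a\not\subseteq D\}\]
is an ideal of $[a,\top]$. Its members cover $P_n$, and it generates $[a,\top]$ by Lemma~\ref{intervals}. Its members are small by Corollary~\ref{fp}, since $[a,a\vee D]\cong[a\wedge D,D]$ and $a\wedge D$ is finite.

Suppose $d\geq a$ is not in $I$. Decomposing $d$ into join-irreducibles, we find $u\in J_n$ with $a<u\leq d$. Take $\gamma\in u\setminus a$ generic for $u$. The nodes $\node(\dn\gamma\cup\dn\beta,\emptyset)$, for $\beta\in a\setminus\dn\gamma$, lie in $u$. They give infinitely many upper covers of $a\vee\dn\gamma$ in $[a,d]$. But in a principal ideal of any $H_r$, an element with finitely many elements below it has finitely many upper covers. So $d$ is not small, and (A2) holds.

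For (A3), write $B=[\bot,E]$ in some $H_r$. The given map has domain $[\bot,X]$ for some $X\leq E$. Its range is finitely presented, so it is $[a,a\vee D']$ with $D'\cap a$ finite. We thus have an isomorphism $f\colon X\to D'\setminus a$.

Both $E$ and $P_n\setminus a$ have $k$ minimal nodes. Add the missing ones to $X$, add the downsets of the missing ones to $D'$, and extend $f$ by a bijection between these nodes. Now apply Lemma~\ref{extend}(ii) with $X^+=E$, $F=\emptyset$, $F'=D'\cap a$, $\ell=a$ and $W=\emptyset$. It extends $f$ to an isomorphism $g\colon E\to E'\setminus G$ with $G\subseteq a$. Every value of $g$ lies above a value of $f$, hence outside $a$. So the range is $E'\setminus a$, and $g$ gives the required isomorphism $B\to[a,a\vee E']$.
\end{proof}

\begin{proposition}\label{two}
There is a Heyting algebra $A_*$ such that every $H_n$ has ladders $a,a'$ with $[a\vee a',\top]\cong A_*$.
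\end{proposition}
\begin{proof}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the minimal nodes of $P_2$, with $w(\alpha_1)\neq\emptyset$. We use Lemma~\ref{recipe} with $W=\emptyset$. Let $c$ be the ladder given by $B_0=\{\alpha_1,\alpha_2\}$ and $\eta_1=\node(\{\alpha_1\},\emptyset)$. For each nonempty finite downset $C\subseteq c$, let $b_C$ be the ladder given by
\[B_0=C\cup\{\beta_1,\beta_2\},\qquad\eta_1=\node(C\cup\{\beta_1\},\emptyset).\]

The order type of $b_C\setminus c=\{\beta_1,\beta_2,\eta_1,\eta_2,\ldots\}$ does not depend on $C$. Its proper downsets are finite, so $[c,c\vee b_C]$ is the lattice of all its downsets. Thus the elements $c\vee b_C$, which are small in $[c,\top]$, generate isomorphic principal ideals. By Proposition~\ref{limit} and Lemma~\ref{unique}, they lie in one orbit of the automorphism group of $[c,\top]$. So the algebras $[c\vee b_C,\top]$ are all isomorphic. Let $A_*$ be one of them.

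The nodes $\node(\dn\alpha\cup\{\beta_2\},\emptyset)$, for $\alpha\in C$, are distinct members of $M(b_C)$. So $b_C$ has at least $|C|$ upper covers. Given $n$, take $|C|\geq2^n+3$. By Lemma~\ref{allk}, some ladder $a\in H_n$ has as many upper covers as $b_C$. Proposition~\ref{filters} gives an isomorphism $[b_C,\top]\to[a,\top]$.

Among the join-irreducibles of $[b_C,\top]$ with infinitely many others below them, $b_C\vee c$ is minimal. By Lemmas~\ref{intervals} and~\ref{exists}, its image is $a\vee a'$ for a ladder $a'$. Hence $[a\vee a',\top]\cong A_*$.
\end{proof}

\section{Optimality}
We now recover information about deleted nodes by counting one-node extensions. Compare the recovery of valuations from the order of $P_n$ in~\cite{dj}.

Let $e\in H_n$ lie above at most one ladder. Then $e$ contains no element of $J_{3,n}$. So there is $a\subseteq e$, either a ladder or empty, such that $e\setminus a$ is finite. Put $N=P_n\setminus e$ and $W=w(a)$.

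Let $\Lambda$ be the finite lattice of pairs $(C,U)$, where $C$ is a downset of the poset $e\setminus a$ and $U\subseteq W\cap w(C)$, ordered like labels. For a nonempty finite downset $K$ of $N$, put
\[\theta(K)=\bigl(\dn K\cap(e\setminus a),\ W\cap w(K)\bigr)\in\Lambda.\]

\begin{lemma}\label{recover}
The lattice $[e,\top]$ determines whether $a$ is empty, and it determines the relation $\theta(K')\leq\theta(K)$. When $a$ is empty, the poset $N$ alone determines this relation, and the range of $\theta$ is upward closed in $\Lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{intervals}, $[e,\top]$ determines $N$ and its constructible subsets. Let $\epsilon(K)$ be the number of elements of $\Lambda$ that are $\geq\theta(K)$. Since $\theta(K\cup K')=\theta(K)\vee\theta(K')$, we have $\theta(K')\leq\theta(K)$ iff $\epsilon(K\cup K')=\epsilon(K)$. So it suffices to recover $\epsilon$.

Consider
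\[S(K)=\{\alpha\in N\mid\dn\alpha\cap N=K\cup\{\alpha\}\}.\]
Its members are the nodes $\node(C\cup K,U)$, where $C$ is a finite downset with $\dn K\cap e\subseteq C\subseteq e$ and $U\subseteq w(C\cup K)$. Different pairs $(C,U)$ give different nodes.

If $a$ is empty, these pairs are exactly the elements $\geq\theta(K)$ of $\Lambda$. So $\epsilon(K)=|S(K)|$. Each such pair is also a value of $\theta$, namely $\theta(\dn\alpha\cap N)$ for the corresponding $\alpha$.

Suppose $a$ is a ladder, so that $S(K)$ is infinite. Only finitely many downsets of $e$ omit a given node of $a$. In particular, all but finitely many members of $S(K)$ have $U\subseteq W$. Sort those members by the value of $(C\setminus a,U)$. This gives one class for each element $\geq\theta(K)$ of $\Lambda$. Each class is cut out of $S(K)$ by a constructible set, and is infinite because $C\cap a$ can be enlarged at will.

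Fix $\Sigma$. For all but finitely many members of a class, $C$ contains nodes of every type occurring in $a$. By Lemma~\ref{types}, these members all have the same type. So every constructible set meets each class in a finite or cofinite subset. It follows that $\epsilon(K)$ is the largest number of pairwise disjoint infinite subsets of $S(K)$ cut out by constructible sets.
\end{proof}

\begin{proposition}\label{cofinite}
If a cofinite subset of $J_n$ is order-isomorphic to a cofinite subset of $J_m$, then $m=n$.
\end{proposition}
\begin{proof}
The isomorphism preserves the property of having finitely many elements below. So it restricts to an order-isomorphism $g\colon P_n\setminus Z\to P_m\setminus Z'$ with $Z,Z'$ finite. Choose finite downsets $e_0\supseteq Z$ and $e_0'\supseteq Z'$ containing all minimal nodes. Then
\[e=e_0\cup g^{-1}(e_0'\setminus Z'),\qquad e'=e_0'\cup g(e_0\setminus Z)\]
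are finite downsets, and $g$ maps $P_n\setminus e$ onto $P_m\setminus e'$. By Lemma~\ref{recover}, the ranges of the two maps $\theta$ are isomorphic posets. We show that the range determines $n$.

Let $\hat e$ be the poset $e$ with the variables adjoined as new minimal elements, where $x_i<\alpha$ iff $x_i\notin w(\alpha)$. The map $(C,U)\mapsto C\cup(V_n\setminus U)$ identifies $\Lambda$ with the lattice of downsets of $\hat e$. The elements of that lattice with exactly one upper cover are the sets $\{z\in\hat e\mid z\not\geq y\}$ for $y\in\hat e$, and they form a copy of $\hat e$.

Each $x_i$, being a copy of $P_{n-1}$, is infinite (for $n=2$ it is the Rieger--Nishimura ladder). Each $\phi'_\alpha$ is infinite by the proof of Corollary~\ref{cones}. So all these sets meet $N$, which means that each $y\in\hat e$ is omitted by some value of $\theta$. The range of $\theta$ is upward closed, so it contains the whole copy of $\hat e$, again as its elements with exactly one upper cover.

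Thus the range determines $\hat e$. This poset has $n+1$ minimal elements, namely the variables and $\node(\emptyset,V_n)$.
\end{proof}

\begin{proposition}\label{one}
For ladders $a\in H_n$ and $b\in H_m$, we have $[a,\top]\cong[b,\top]$ iff $|w(a)|=|w(b)|$ and $|M(a)|=|M(b)|$.

For any lattice $A$, there are only finitely many $n$ such that $A\cong[e,\top]$ for some $e\in H_n$ lying above at most one ladder.
\end{proposition}
\begin{proof}
By Proposition~\ref{cofinite}, finite $e$ account for at most one $n$. So keep the notation above and let $a$ be a ladder. Partition the minimal nodes $\alpha$ of $N$ by the value of $\theta(\{\alpha\})$. By Lemma~\ref{recover}, this partition is determined by $[e,\top]$.

The value $(\emptyset,W)$ is taken exactly on the finite, possibly empty, set $M(a)\setminus e$. Every other value $(C,U)\in\Lambda$ is taken infinitely often. Indeed, the infinitely many nodes $\node(\dn C\cup\dn\beta,U)$, for $\beta\in a$, are outside $a$. All but finitely many of them are therefore minimal nodes of $N$, with value $(C,U)$.

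So $[e,\top]$ determines the two numbers $|\Lambda|$ and $|M(a)\setminus e|$. If $e=a$, these are $2^{|w(a)|}$ and $|M(a)|$. Together with Proposition~\ref{filters}, this proves the first assertion.

In general $2^{|w(a)|}\leq|\Lambda|$ and $|e\setminus a|\leq|\Lambda|$. Lemma~\ref{bound} now gives
\[2^n\leq|\Lambda|\,\bigl(|M(a)\setminus e|+|\Lambda|+2\bigr),\]
and the right side depends only on $A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bellissima} F.~Bellissima, \emph{Finitely generated free Heyting algebras}, J. Symbolic Logic \textbf{51} (1986), 152--165.

\bibitem{bg} N.~Bezhanishvili and M.~Gehrke, \emph{Finitely generated free Heyting algebras via Birkhoff duality and coalgebra}, Log. Methods Comput. Sci. \textbf{7} (2011); arXiv:1102.2828.

\bibitem{dj} L.~Darni\`ere and M.~Junker, \emph{On Bellissima's construction of the finitely generated free Heyting algebras, and beyond}, Arch. Math. Logic \textbf{49} (2010); arXiv:0812.2027.

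\bibitem{dg} M.~Droste and R.~G\"obel, \emph{Universal domains in the theory of denotational semantics of programming languages}, Proc. Fifth IEEE Symposium on Logic in Computer Science, 1990.

\bibitem{et} R.~Elageili and J.~K.~Truss, \emph{Finitely generated free Heyting algebras: the well-founded initial segment}, J. Symbolic Logic \textbf{77} (2012).

\bibitem{ghilardi} S.~Ghilardi, \emph{Free Heyting algebras as bi-Heyting algebras}, C. R. Math. Rep. Acad. Sci. Canada (1992).

\bibitem{nishimura} I.~Nishimura, \emph{On formulas of one variable in intuitionistic propositional calculus}, J. Symbolic Logic \textbf{25} (1960), 327--331.

\bibitem{embed} M.~O'Connor, \emph{Embeddings into free Heyting algebras and translations into intuitionistic propositional logic}, 2007, arXiv:math/0702651.

\bibitem{oconnor} M.~O'Connor, \emph{The order-theoretic structure of free Heyting algebras}, 2007, arXiv:math/0702675.

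\bibitem{thesis} M.~O'Connor, \emph{Using tree automata to investigate intuitionistic propositional logic}, Ph.D. thesis, Cornell University, 2008.

\bibitem{urq} A.~Urquhart, \emph{Free Heyting algebras}, Algebra Universalis \textbf{3} (1973), 94--97.
\end{thebibliography}

\end{document}
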